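# The growth rate of the tunnel number without m-smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Rieck proved that the growth rate of the tunnel number of an admissible m-small knot is $1-\mu(K)$, where $\mu(K)$ is determined by the bridge indices of $K$. We prove that every nontrivial knot in $S^3$ satisfies $\mu(K)\le 1-\mathrm{gr}(K)\le t(K)\mu(K)$. In particular their formula holds for all tunnel number one knots. We prove a similar estimate in other 3-manifolds, and we obtain the exact formula after excluding only finitely many topological types of essential meridional surfaces. We also show that every rational number less than $1$ is the growth rate of a knot in $S^3$. Thus growth rates can be arbitrarily negative, which answers a question of Kobayashi and Rieck.

## 1. Introduction

Let $K$ be a knot in a compact connected orientable 3-manifold $M$. Write $E(K)$ for its exterior, $g(\cdot)$ for Heegaard genus, and $t(K)=g(E(K))-1$. For closed $M$ this is the tunnel number. Let $nK$ be the connected sum of $n$ copies of $K$. The *growth rate* [KR1] is
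$$\mathrm{gr}(K)=\limsup_{n\to\infty}\frac{t(nK)-n\,t(K)}{n-1}.$$
The sequence $g(E(nK))$ is subadditive. So $\lambda(K)=\lim t(nK)/n$ exists by Fekete's lemma, and $\mathrm{gr}(K)=\lambda(K)-t(K)$.

For $b\ge1$, a *$(g,b)$-decomposition* of $K$ is a $b$-bridge position with respect to a genus $g$ Heegaard surface of $M$. A *$(g,0)$-decomposition* is a genus $g$ Heegaard splitting of $E(K)$. The knot is *admissible* if $g(E(K))>g(M)$, which always holds in $S^3$. For admissible $K$ and $1\le i\le g(E(K))-g(M)$, let $b_i^*$ be the least $b$ such that $K$ has a $(t(K)+1-i,\,b)$-decomposition. Put
$$\mu(K)=\max_i\ i/b_i^*.$$
Since $b_i^*\ge i$, we have $0<\mu(K)\le1$.

### Previous results

Kobayashi and Rieck [KR2, Theorem 1.2] proved that $1-\mathrm{gr}(K)\ge\mu(K)$ for every admissible knot. They proved equality when $K$ is *m-small*, that is, when $E(K)$ contains no essential surface with nonempty meridional boundary.

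For general knots, the lower bounds on $\mathrm{gr}$ that I know of come from estimates on tunnel number degeneration. One is $\mathrm{gr}(K)\ge-\frac23t(K)-1$ in $S^3$ [KR1]. Another is $\mathrm{gr}(K)\ge\operatorname{netext}(K)-t(K)$, which follows from Taylor and Tomova's additivity of net extent [TT2]. Neither bound is ever positive.

Inadmissible knots have growth rate $1$ [KR1]. The values previously exhibited in $S^3$ are $0$ [KR1], $-1/2$ [KS], $1/2$ [KR2], and a sequence tending to $1$ [BKR]. Kobayashi and Rieck [KR1, §1] asked what the set of growth rates is, and whether growth rates can be arbitrarily negative.

### New results

**Theorem 1.** *Let $K\subset M$ be admissible. Suppose that $E(K)$ is irreducible and that every sphere in $M$ separates. Put $t=t(K)$ and $\mu=\mu(K)$.*

*(a) We have $\mu\le1-\mathrm{gr}(K)\le2(t+1)\mu$.*

*(b) If $K$ is a nontrivial knot in $S^3$, then $\mu\le 1-\mathrm{gr}(K)\le t\mu$.*

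*(c) We have $\mathrm{gr}(K)=1-\mu$ unless $E(K)$ contains a connected essential meridional surface $S$ with*
$$g(S)+\tfrac{\mu}{2}\,|\partial S|<t+1.$$

The left inequalities in (a) and (b) are those of [KR2]. Part (c) contains the m-small formula of [KR2]. Indeed, Haken's lemma lets us discard summands of $M$ that miss $K$. After that, a nonseparating sphere would yield an essential meridional surface.

**Corollary 2.** *Every tunnel number one knot in $S^3$ satisfies $\mathrm{gr}(K)=\min\{1-1/b_1^*,\,1-2/b_2^*\}$. Moreover, for any such knots $K_1,\dots,K_n$,*
$$t(K_1\#\cdots\#K_n)=\min\ \max\Big\{\sum_j g_j-1,\ \sum_j(g_j+b_j-1)\Big\},$$
*where the minimum is over all choices of $(g_j,b_j)\in\{(2,0),\,(1,b_1^*(K_j)),\,(0,b_2^*(K_j))\}$.*

Many tunnel number one knots are not m-small [EM]. The case $n=2$ is due to Morimoto [Mo1].

Tangle decompositions also improve the other inequality of [KR2].

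**Theorem 3.** *Let $K$ be an admissible knot in a closed manifold. Let $S$ be a closed connected separating surface meeting $K$ transversely in $2a>0$ points, and cutting $E(K)$ into $X_-$ and $X_+$. Put $G=g(X_-)+g(X_+)-g(S)$. Then, for every $i$,*
$$1-\mathrm{gr}(K)\ \ge\ \frac{(a+1)\,i-(b_i^*-1)(G-t(K)-1)}{a+b_i^*}.$$

If $G=t(K)+1$ and $b_i^*>1$, the right side is strictly larger than $i/b_i^*$.

**Theorem 4.** *Every rational number less than $1$ is the growth rate of a knot in $S^3$.*

Knots in $S^3$ have growth rate less than $1$, so this determines their rational growth rates exactly. It also shows that the factor $t$ in Theorem 1(b) cannot be replaced by a constant. I do not obtain an exact formula for all knots, and I do not know whether irrational growth rates occur.

The main external inputs are Taylor and Tomova's thin position and additivity theorems [TT1, TT2], and Li's theorem on complicated gluings [Li]. The idea that tangle decompositions cause degeneration comes from [Mo2, KS, LQ]. Proposition 3.1 is an amalgamation result in arbitrary genus; amalgamation in genus at most one is studied in [TT3].

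## 2. Positions

A *position* of $K\subset M$ is a Morse function $f\colon M\to\mathbb R$ with the following properties. It is constant on each component of $\partial M$ and has no critical points there. Near each critical point of $f|_K$ there are coordinates in which $K$ is the $z$-axis and
$$f=\text{const}\pm z^2\pm(x^2+y^2).$$
We call the critical points of $f|_K$ *extrema*. There are four kinds.

| extremum | index in $M$ | $K$ meets the handle in |
|---|---|---|
| plain minimum | 0 | a diameter |
| ghost maximum | 1 | the core |
| ghost minimum | 2 | the cocore |
| plain maximum | 3 | a diameter |

Equivalently, a position is a handle decomposition, in any order, in which $K$ is vertical between handles, and each handle misses $K$ or meets it as in the table. We perturb critical values to be distinct when needed.

Let $\partial_-M$ be the union of the boundary components from which $f$ increases. Let $c_j$ be the number of critical points of index $j$. Define
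$$\gamma(f)=1-\tfrac12\chi(\partial_-M)+c_1-c_0,\qquad k(f)=\tfrac12(\#\text{plain}-\#\text{ghost}),\qquad w(f)=\gamma(f)+k(f)-1.$$
Maxima and minima alternate along $K$. So $k(f)$ is also the number of plain minima minus the number of ghost maxima.

Call $f$ *simple* if it has no ghosts, or if it has exactly two extrema, one plain and one ghost.

**Lemma 2.1.** *$M$ has a Heegaard surface of genus $\gamma(f)$, and every component of a regular level of $f$ has genus at most $\gamma(f)$. The knot $K$ has a $(g,b)$-decomposition if and only if it has a simple position with $\gamma=g$ and $k=b$.*

*Proof.* Reordering the handles by index gives a Heegaard surface of genus $\gamma(f)$. Every level component of positive genus is obtained from it by compressions.

Suppose $f$ is simple, and choose a gradient-like vector field tangent to $K$. The index increases along each flow line in $K$. So we can make the field generic without changing it along $K$, and then reorder the handles.

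If there are no ghosts, $K$ meets each compression body in $k$ vertically extended diameters of distinct balls. This is a bridge position. If the extrema are a plain minimum and a ghost maximum, then $K$ is the core of a solid torus summand of the lower compression body. This is a $(\gamma,0)$-decomposition. The remaining case is symmetric.

Conversely, every $(g,b)$-decomposition has a handle structure of one of these forms. ∎

The next lemma also applies upside down. Its proof is the standard local model for cancelling critical points; compare [La].

**Lemma 2.2.** *The following moves preserve $\gamma$ and $k$, and leave all other critical points unchanged.*

*(a) Near any regular point of $K$ one can create a ghost maximum and an adjacent plain minimum.*

*(b) Suppose there are more than two extrema. Let $x$ be a ghost maximum, and suppose that the higher of its two adjacent minima, $y$, is plain. Then $x$ and $y$ can be cancelled. The change is supported near an arc of $K$ that starts on the other side of $x$ just below the level $f(y)$, passes through $x$, and ends just past $y$.*

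*Proof.* Let $I\subset K$ be an arc whose extrema are all ghost maxima or plain minima. It has tubular coordinates $(\theta,v)$, with $v\in\mathbb R^2$, in which $f=\varphi(\theta)+|v|^2$. Near an extremum this holds by definition. Elsewhere $\varphi'\ne0$, so we can use this equation to define $\theta$.

Let $\varphi_1\le\varphi$ be a Morse function that agrees with $\varphi$ near $\partial I$. Let $\rho$ be a nonincreasing bump function with small support, equal to $1$ near $0$. Replace $f$ by
$$f-\rho(|v|)\,\big(\varphi(\theta)-\varphi_1(\theta)\big).$$
The radial derivative is positive off $K$. So the critical points in the tube are exactly those of $\varphi_1$, and they are ghost maxima and plain minima.

For (a), let $\varphi_1$ have a small dip. For (b), take $I$ as in the statement. Then $\varphi$ is increasing near both ends and attains its minimum only at the initial point. So we can choose $\varphi_1$ with $\varphi_1'>0$. ∎

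**Lemma 2.3.** *Let $f$ be a position of $K$.*

*(a) If $f'$ is a position of $L$, then $K\#L$ has a position with $\gamma=\gamma(f)+\gamma(f')$ and $w=w(f)+w(f')$.*

*(b) If $L$ has a $(g,b)$-decomposition with $b\ge1$, then $K\#L$ has a position with $\gamma=\gamma(f)+g$, obtained by inserting $2b-2$ plain extrema at any chosen regular point of $K$. The change is supported near that point, and the new critical values are arbitrarily close to its height.*

*(c) If $L$ has a $(0,2)$-decomposition and $z$ is a ghost of $f$, then $K\#L$ has a position with the same $\gamma$ in which $z$ is replaced by a plain extremum. The change is supported near $z$.*

*Proof.* (a) Use Lemma 2.2(a) to create a plain minimum of $f$ and a plain maximum of $f'$. Remove small balls about them bounded by level spheres. Add a constant to $f'$ and glue. Then $\gamma$ adds, and $k=k(f)+k(f')-1$.

(b) Take $f'$ without ghosts, scaled to have very small range. Create a ghost maximum and a plain minimum at the chosen point. Glue as in (a), using one of the existing maxima of $f'$. The new ghost is followed by $2b-1$ plain extrema. Cancel it with the first of them.

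(c) Say $z$ is a maximum. Apply (b) just below $z$, and cancel $z$ with the new minimum. ∎

Call a position *$a$-flat*, for $a\ge1$, if it has $2a$ extrema, all ghosts, and every minimum is lower than every maximum. Call it *$0$-flat* if it is simple with $k=0$. In both cases $k=-a$.

**Proposition 2.4.** *Suppose $K$ has an $a$-flat position $f$, and $L$ has a $(g,b)$-decomposition with $b\ge a+1$. Then $K\#L$ has a $(g+\gamma(f),\,b-a-1)$-decomposition.*

*Proof.* Apply Lemma 2.3(b) at a height between the minima and the maxima of $K$. Now $k=b-a-1\ge0$. Every ghost minimum is lower than every plain minimum, and every ghost maximum is higher than every plain maximum.

Suppose there are more than two extrema, including a ghost. Since $k\ge0$, some ghost is adjacent to a plain extremum. Say this ghost is a maximum. Its higher adjacent minimum is then plain, so Lemma 2.2(b) applies. Cancelling preserves the height conditions. Repeat until the position is simple, and apply Lemma 2.1. ∎

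We record two consequences. If each $K_j$ has a $(g_j,b_j)$-decomposition, with $b_j\ge0$, then
$$\#_jK_j\ \text{ has a }\ \Big(\sum g_j,\ \max\big\{0,\,1+\sum(b_j-1)\big\}\Big)\text{-decomposition.}\tag{1}$$
To see this, start with the $(0,1)$-decomposition of the unknot and add the summands with $b_j\ge1$. Add trivial bridges if $1+\sum(b_j-1)<0$. Then add the remaining summands using Proposition 2.4 with $a=0$.

Tubing a $(g,b)$-decomposition shows that $t\le g+b-1$. Together with (1), this gives:
$$\text{if } rK \text{ has a } (H,1)\text{-decomposition, then } \lambda(K)\le H/r.\tag{2}$$

**Proof of Theorem 3.** Build $X_-$ from one 0-handle, $g(X_-)$ 1-handles, and some 2-handles. Attach $a$ 2-handles whose cocores are the arcs of $K$ below $S$. Then attach $a$ 1-handles whose cores are the arcs above $S$. Finally, build $X_+$ from its boundary, using $g(X_+)-g(S)-a$ 1-handles and handles of higher index. This is an $a$-flat position with $\gamma=G$.

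Put $g=t(K)+1-i$ and $b=b_i^*$. By (1), the knot $(a+1)K$ has an $\big((a+1)g,\ (a+1)(b-1)+1\big)$-decomposition. Apply Proposition 2.4 to $b-1$ further copies of $K$, one at a time. We find that $(a+b)K$ has an $\big((a+1)g+(b-1)G,\ 1\big)$-decomposition. Now use (2) and $1-\mathrm{gr}(K)=t(K)+1-\lambda(K)$. ∎

## 3. From positions to bridge surfaces in $S^3$

**Proposition 3.1.** *Let $K\subset S^3$ have a position with invariants $\gamma$ and $k$. Let $s\ge\max\{\gamma-1,0\}$. Let $L_1,\dots,L_s$ be knots with $(0,2)$-decompositions, possibly unknots. Then $K\#L_1\#\cdots\#L_s$ has a $(\gamma,\,k+s)$-decomposition.*

*Proof.* Every component of a regular level separates $S^3$. For a critical point $z$, let $N_z$ be the component of $f^{-1}[f(z)-\epsilon,f(z)+\epsilon]$ containing $z$. For small $\epsilon$ these sets are disjoint, and their complement is a union of products. There are three possibilities.

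- $N_z$ is a ball.
- $N_z$ has two boundary components, whose genera differ by one.
- $N_z$ has three boundary components, and one of their genera is the sum of the other two.

Since level components separate, an index one point is of the third type exactly when it joins two components of the sublevel set. So $c_1-c_0+1=\gamma$ index one points are of the second type. By symmetry, so are $\gamma$ index two points.

Fix a level component $R$ outside all the $N_z$, of positive genus if $\gamma>0$. Let $R_z$ be the component of $\partial N_z$ that separates $z$ from $R$. Let $U_z$ be the side of $R_z$ containing $z$. If $z'\in U_z$ is another critical point, then $U_{z'}\subsetneq U_z$.

Call $z$ *bad* if it is of the second type and $R_z$ is its boundary component of smaller genus.

*Step 1: there are at most $s$ bad points.* Put
$$\Delta(z)=\sum_{S\subset\partial N_z,\ S\ne R_z}g(S)-g(R_z).$$
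In the sum of all $\Delta(z)$, the contributions of the two ends of each complementary product cancel, except for the product containing $R$. Hence $\sum_z\Delta(z)=-2g(R)$.

Points of the first and third types have $\Delta\ge0$. Among the $2\gamma$ points of the second type, the bad ones have $\Delta=1$ and the others have $\Delta=-1$. So at most $\gamma-g(R)\le s$ points are bad.

*Step 2: remove the bad ghosts.* Suppose there are $s_0$ bad ghosts. Apply Lemma 2.3(c) to each one inside its set $N_z$, using $L_1,\dots,L_{s_0}$. This preserves $\gamma$ and replaces $k$ by $k+s_0$.

Keep the sets $N_z$, $R_z$, $U_z$ for the remaining ghosts. Each remaining ghost $z$ has the following property:

$(*)$ at least one of the two strands of $K$ issuing from $z$ leaves $N_z$ through a component $S\ne R_z$.

Indeed, in the second type both strands leave through the component of smaller genus, and $z$ is not bad. In the third type the two strands leave through different components.

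*Step 3: cancel the other ghosts.* If a ghost remains, choose one, $z$, such that $U_z$ contains no other ghost. Say $z$ is a maximum. The strand in $(*)$ descends through the level surface $S$ into the part of $U_z$ beyond $S$. It cannot cross $S$ again while descending. So its next minimum $y$ lies in $U_z$, and is therefore plain.

If $y$ and $z$ are the only extrema, the position is simple and we stop. Otherwise there are two cases.

Suppose the other strand also leaves through $S$. Then both minima adjacent to $z$ are plain and lie in $U_z$. Cancel $z$ with the higher one.

Suppose the other strand leaves through a different component. Push $S$ up to a level surface $S'$ at height $h=f(z)-\epsilon/2$. Let $U'\subset U_z$ be the side of $S'$ containing $y$. On $U'$ replace $f$ by $\psi\circ f$, where $\psi$ is an increasing diffeomorphism that is the identity near $h$ and maps $f(U')$ into $(f(z)-\epsilon,f(z))$. Now the other strand descends below the height of $y$ before it leaves $N_z$. So Lemma 2.2(b) cancels $z$ and $y$.

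In both cases the change is supported in the interior of $U_z$. This is disjoint from $N_{z'}$ for every other ghost $z'$, so $(*)$ persists. Repeating, we reach a simple position.

Lemma 2.1 now gives a $(\gamma,k+s_0)$-decomposition of $K\#L_1\#\cdots\#L_{s_0}$. Add the remaining $L_j$ using (1). ∎

## 4. Lower bounds for the growth rate

In this section all knot exteriors are irreducible and all spheres in the ambient manifolds separate. Both conditions pass to connected sums and to summands.

### The Taylor–Tomova theorems

We recall the definitions of [TT1, TT2] in the case of a knot.

A *v.p.-compressionbody* $C$ is a connected manifold built as follows. Start with products $F\times I$ containing vertical arcs of $K$, and balls containing at most one unknotted arc. Attach 1-handles to the surfaces $F\times\{1\}$ and to the balls. Each 1-handle misses $K$ or meets it in its core. The surfaces $F\times\{0\}$ form $\partial_-C$, and the rest of the boundary is $\partial_+C$.

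An *oriented multiple v.p.-bridge surface* $\mathcal H=\mathcal H^+\sqcup\mathcal H^-$ cuts $(M,K)$ into such bodies, each labelled lower or upper. Each *thick* component, in $\mathcal H^+$, is $\partial_+$ of one lower and one upper body. Each *thin* component, in $\mathcal H^-$, lies in $\partial_-$ of one lower and one upper body. The remaining negative boundary components form $\partial M$. The resulting upward direction is required to have no cycles.

For a closed surface $S$ put $\operatorname{ext}(S)=\frac12(|S\cap K|-\chi(S))$. Attaching the handles of the bodies in the upward order gives a position of $K$. Counting handles and points of intersection gives
$$2\gamma-2=-\chi(\mathcal H^+)+\chi(\mathcal H^-),\qquad 2k=|\mathcal H^+\cap K|-|\mathcal H^-\cap K|.$$
Thus $2\gamma-2$ is the *net Euler characteristic* of $\mathcal H$, and $w=\operatorname{ext}(\mathcal H^+)-\operatorname{ext}(\mathcal H^-)$ is its *net extent*.

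**Theorem TT** (Taylor–Tomova). *Let $L$ be a knot other than the unknot in $S^3$, with prime factors $P_1,\dots,P_r$. Each $P_j$ has an oriented multiple v.p.-bridge surface, with invariants $\gamma_j$ and $w_j$, such that*
$$\sum w_j\le t(L),\qquad\sum\gamma_j\le t(L)+1.$$
*No thin component is a sphere disjoint from the knot, and the thin components that meet the knot are essential in its exterior. If $P_j\subset S^3$, then $w_j\ge1$.*

The inequalities are the Additivity Theorem of [TT2] with parameter $x=2t(L)$. It applies because a minimal Heegaard surface of $E(L)$ is a v.p.-bridge surface with extent $t(L)$ and Euler characteristic $-2t(L)$. Thinning increases neither invariant [TT2, §3], and locally thin surfaces have the stated properties [TT1, Theorem 7.6]. The last assertion is the unknot detection theorem of [TT2]. Prime factorizations are unique in this setting [Mi, Theorem 4.1].

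Group the prime factors using Lemma 2.3(a). We find that any nontrivial knots $K_1,\dots,K_n$ in $S^3$ have positions $f_j$ with
$$w(f_j)\ge1,\qquad\sum w(f_j)\le t(\#K_j),\qquad\sum\gamma(f_j)\le t(\#K_j)+1.\tag{3}$$

**Lemma 4.1.** *Let $P$ be a prime knot with a surface as in Theorem TT, with invariants $\gamma,k,w$.*

*(i) If no thin surface meets $P$, then $P$ has a $(\gamma,k)$-decomposition.*

*(ii) Every thin component $S$ has $g(S)\le\gamma$ and $\operatorname{ext}(S)\le w$.*

*(iii) $P$ has a $(\gamma,b)$-decomposition with $b\le2w$.*

*Proof.* A lower body contains only plain minima and ghost maxima, and symmetrically for upper bodies. Apply Lemma 2.2(b) within each body. If $P$ lies in one body, we obtain a simple position with $k=0$. Otherwise we arrange that each arc of $P$ in each body has at most one extremum. The plain extrema then correspond to the *bridge arcs*, which have both ends on $\partial_+$. Ghosts occur only on arcs with both ends on thin surfaces. This proves (i).

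For a body $C$, let $\beta(C)$ be its number of bridge arcs, and put $\delta(C)=\operatorname{ext}(\partial_+C)-\operatorname{ext}(\partial_-C)$. In the construction of $C$, the number $\delta(C)$ counts the 1-handles missing $P$ minus the balls missing $P$. Delete those 1-handles. What remains includes the empty balls and one ball for each bridge arc, as separate components. Since $C$ is connected,
$$\delta(C)\ge\beta(C)-1,\quad\text{with equality only if $C$ is a ball.}$$

All thin components and all components of $\partial M$ have nonnegative extent. We claim that no body is a ball with $\beta\le1$. If one were, the body across its boundary sphere would have negative boundary consisting of spheres of total extent at most $0$. These would be essential twice-punctured spheres. There are none, since $P$ is prime. So both bodies would be balls and $P$ would be the unknot, a contradiction. Therefore
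$$0\le\beta(C)\le2\delta(C)\quad\text{for every body } C.$$

We also have
$$w=\operatorname{ext}(\partial_-M)+\sum_{C\text{ lower}}\delta(C).$$
Start from $\partial_-M$ and add the bodies in the upward order. The extent of the current top surface increases by $\delta(C)$ across a lower body and decreases by $\delta(C)$ across an upper body. So it never exceeds $w$. Its components have nonnegative extent, so $\operatorname{ext}(S)\le w$. Together with Lemma 2.1, this proves (ii).

For (iii) we may assume that $P$ does not lie in one body. The number $b$ of plain minima is $\sum_{C\text{ lower}}\beta(C)\le2w$. Make every ghost maximum plain by Lemma 2.3(c), with $L$ the unknot. Now $k=b$ and all maxima are plain. Cancel ghost minima until the position is simple. ∎

### Proof of Theorem 1

The unknot has $\mathrm{gr}=0$ and $\mu=1$, so assume $t\ge1$. Write $t_n=t(nK)$. By the definition of $\mu$,
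$$\text{if $K$ has a $(\gamma,b)$-decomposition, then }\ \gamma+\mu b\ge t+1.\tag{4}$$

**(a)** Apply Theorem TT to $nK$. For each of the $n$ copies of $K$, let $\gamma$ and $w$ be the sums of the invariants of its prime factors. By Lemma 4.1(iii) and (1), $K$ has a $(\gamma,b)$-decomposition with $b\le2w$. Thus $\gamma+2\mu w\ge t+1$.

Summing over the copies gives $t_n+1+2\mu t_n\ge n(t+1)$. Hence
$$\lambda(K)\ge\frac{t+1}{1+2\mu}\ge(t+1)(1-2\mu),$$
which is the upper bound in (a).

**(b)** We claim that every position of $K$ with $w\ge1$ satisfies
$$(1-\mu)\gamma+\mu w\ \ge\ t+1-\mu t.\tag{5}$$
If $\gamma\ge t+1$, this follows from $w\ge1$.

If $\gamma\le t$, apply Proposition 3.1 with $s=t-1$ unknots. It gives a $(\gamma,k+t-1)$-decomposition of $K$. Since $k+t-1=w-\gamma+t$, inequality (4) is then exactly (5).

Sum (5) over the positions supplied by (3) for $nK$. We get $t_n+1-\mu\ge n(t+1-\mu t)$. Hence $\mathrm{gr}(K)\ge1-\mu t$.

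**(c)** Suppose there is no surface as in the statement. A decomposing annulus would be such a surface, so $K$ is prime. Apply Theorem TT to $nK$. We claim that each of the resulting $n$ surfaces satisfies
$$\gamma+\mu k=(1-\mu)\gamma+\mu(w+1)\ \ge\ t+1.$$
If no thin surface meets $K$, this follows from Lemma 4.1(i) and (4). If a thin component $S$ meets $K$, then Lemma 4.1(ii) and the hypothesis give
$$(1-\mu)\gamma+\mu(w+1)\ \ge\ g(S)+\tfrac\mu2|S\cap K|\ \ge\ t+1.$$
Summing gives $t_n+1-\mu+n\mu\ge n(t+1)$. So $\mathrm{gr}(K)\ge1-\mu$, and equality holds by [KR2]. ∎

**Proof of Corollary 2.** The growth rate formula is Theorem 1(b) with $t=1$. The upper bound on $t(\#K_j)$ follows from (1) and tubing.

For the lower bound, take positions $f_j$ as in (3). If $\gamma(f_j)\ge2$, choose $(g_j,b_j)=(2,0)$. Otherwise Proposition 3.1 with $s=0$ gives a $(\gamma(f_j),k(f_j))$-decomposition, and we choose the listed pair with $g_j=\gamma(f_j)$. In both cases $g_j\le\gamma(f_j)$ and $g_j+b_j-1\le w(f_j)$. Now apply (3). ∎

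## 5. Every rational number less than one occurs

Fix integers $p\ge1$ and $q\ge2$, not necessarily coprime, and put $u=pq$. We construct a knot with growth rate $1-p/q$.

The main step is to build a knot with two flat positions, one with smaller $w$ and one with smaller $\gamma$. A single copy must use one or the other, whereas a sum of many copies can mix them.

Throughout, $\{i,j,l\}=\{0,1,2\}$, and $T$ denotes a trefoil.

### A model knot

Take a genus $p$ Heegaard splitting of $S^3$. Let $B_1$ be a small ball meeting the Heegaard surface in an equatorial disk. Let $B_0$ and $B_2$ be what remains of the two handlebodies, and put $\Sigma_i=B_j\cap B_l$. Then $\Sigma_0$ and $\Sigma_2$ are disks, and $\Sigma_1$ has genus $p$. The three surfaces have a common boundary circle.

Let $J$ be a knot that starts in $B_0$, crosses $\Sigma_2$ exactly $2u+1$ times, then crosses $\Sigma_0$ exactly $2u+1$ times, and finally crosses $\Sigma_1$ once. Let $a_i$ be the number of arcs of $J\cap B_i$.

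By Myers [My, Theorem 1.1], a nonempty system of arcs in a handlebody is homotopic, relative to its endpoints, to one whose exterior is irreducible, boundary-irreducible and anannular. Choose the arcs $J\cap B_i$ in this way.

Let $W$ be a regular neighborhood of $\Sigma_0\cup\Sigma_1\cup\Sigma_2\cup J$. Its complementary pieces are the three tangle exteriors $Y_i\subset B_i$. Put $F_i=\partial Y_i$ and $g_i=g(F_i)$. Define
$$w_i=g_j+g_l-2,\qquad\gamma_i=g_j+g_l+a_i.$$
The values are as follows.

| $i$ | $a_i$ | $g_i$ | $w_i$ | $\gamma_i$ |
|---|---|---|---|---|
| $0,2$ | $u+1$ | $p+u+1$ | $p+3u$ | $p+4u+3$ |
| $1$ | $2u+1$ | $2u+1$ | $2p+2u$ | $2p+4u+3$ |

Since $u-p=(q-1)p$, the number $w_i+(q-1)\gamma_i$ does not depend on $i$.

**Lemma 5.1.** *For each $i$, the knot $J\subset W$ has an $(a_i+1)$-flat position with $\gamma=\gamma_i$.*

*Proof.* Start with a collar of $F_j\cup F_l$, and choose a point $z\in J\cap\Sigma_i$. Attach 2-handles along $a_i+1$ meridian disks of the tubes about $J$. Use one disk on each side of $z$, next to $z$. Use one more in each of the $a_i-1$ components of $J\cap(B_j\cup B_l)$ that do not contain $z$. These handles give $a_i+1$ ghost minima.

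Next attach the 1-handle whose core is the short arc of $J$ through $z$. This gives a ghost maximum.

Let $J^\circ$ be the part of $J$ not yet covered. It consists of the $a_i$ arcs in $B_i$, each extended at both ends by a tail with a free endpoint. The uncovered part of $W$ is a regular neighborhood of
$$\partial B_i\ \cup\ J^\circ\ \cup\ (\Sigma_i\text{ minus an open disk about }z).$$

Starting from its new free boundary, collapse the last surface onto a graph containing $\partial\Sigma_i$ and $J^\circ\cap\Sigma_i$. Choose the graph so that all its vertices lie in these two sets. Attach 2-handles along disks dual to the edges not contained in $\partial\Sigma_i$. These handles miss $J$.

What remains is a regular neighborhood of $\partial B_i\cup J^\circ$. After retracting the tails, it is $\partial B_i\times I$ with $a_i$ tubes attached, and $J^\circ$ consists of their vertically extended cores. Attach 1-handles along these $a_i$ arcs. This gives $a_i$ more ghost maxima and leaves a collar of $F_i$.

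All minima precede all maxima. We used no 0-handles and $a_i+1$ 1-handles. Hence $\gamma=1+(g_j+g_l-2)+(a_i+1)=\gamma_i$. ∎

For a knot $L$, let $E(L)^{(b)}$ be its exterior with $b$ parallel meridian curves drilled out. We use the following fact [KR2, Corollary 5.6]:
$$\text{if $L$ has a $(g,b)$-decomposition with $b\ge1$, then } g\big(E(L)^{(b)}\big)\le g+b.\tag{6}$$
For $s,b\ge0$, let $X(s,b)=E(J\#sT)^{(b)}$, where the exterior is taken in $W$.

**Lemma 5.2.** *$X(s,b)$ is irreducible and has incompressible boundary. For some $i$,*
$$g(X(s,b))\ge\max\{w_i+s+1,\ \gamma_i+b\}.$$

*Proof.* Let $\Sigma_i^\circ$ be $\Sigma_i$ with disks about its intersections with $J$ removed. Then $X(0,0)$ is the union of the products $\Sigma_i^\circ\times I$, a solid torus about $\partial\Sigma_i$, and a collar of the torus around $J$. These pieces are irreducible and are glued along the annuli $\partial\Sigma_i^\circ\times I$.

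In each piece, these annuli and the remaining parts of the boundary are $\pi_1$-injective. Each annulus joins two different components of $\partial X(0,0)$, so it is not boundary compressible. The usual innermost circle and outermost arc argument shows that $X(0,0)$ is irreducible and boundary-irreducible. The manifold $X(s,b)$ is obtained from it by attaching a product $(\text{planar surface})\times S^1$ and trefoil exteriors along incompressible tori. So it has the same properties.

Now take a genus $g$ Heegaard splitting of $X=X(s,b)$. One of its compression bodies, $V$, contains at least two of the surfaces $F_0,F_1,F_2$, say $F_j$ and $F_l$. Let $F$ be the union of those that it contains. The rest of $\partial_-V$ consists of tori.

*First bound.* Let $\mathcal L$ be the local system with fibre $\mathbb F_3$ on which a loop acts by $(-1)^n$, where $n$ is its linking number with $J\#sT$ in $S^3$. Meridional annuli and all boundary tori of $X$ are $\mathcal L$-acyclic. The trefoil has determinant $3$, so $H_1(E(T);\mathcal L)=\mathbb F_3$.

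Apply the Mayer–Vietoris sequence along the $s$ decomposing annuli. It gives
$$\dim H_1(X,\partial_-V;\mathcal L)=\dim H_1(X,F;\mathcal L)\ge s.$$
On the other hand, $X$ is built from a collar of $\partial_-V$ using $g-1+\frac12\chi(F)\le g-1-w_i$ 1-handles, followed by handles of higher index. Thus $g\ge w_i+s+1$.

*Second bound.* Fill the knot back in, and fill each drilled torus along the slope parallel to the meridian of the knot. We obtain a genus $g$ splitting of $\widehat W=W\#\,b(S^1\times S^2)$. It shows that $H_1(\widehat W)/\operatorname{im}H_1(F)$ is generated by $g-g(F)$ elements, where $g(F)$ is the sum of the genera of the components of $F$.

Suppose $F=F_j\cup F_l$. Take intersection numbers with the $b$ nonseparating spheres and with meridian disks of the $a_i$ tubes in $B_i$. They map this quotient onto $\mathbb Z^{a_i+b}$. So $g\ge g_j+g_l+a_i+b=\gamma_i+b$.

If $F$ also contains $F_i$, the spheres alone give $g\ge g_j+g_l+g_i+b\ge\gamma_i+b$. ∎

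### Regluing to obtain a knot in $S^3$

**Lemma 5.3.** *Each $F_i$ has a pseudo-Anosov homeomorphism that extends over $W$ and is the identity on the other boundary components.*

*Proof.* Let $\mathcal G$ be the group generated by Dehn twists about the essential curves of $F_i$ that bound disks in $W$. It is infinite, and its elements extend as required.

Suppose $\mathcal G$ preserves an essential multicurve, with a component $\alpha$. Then $\alpha$ has geometric intersection number zero with all these disk boundaries. Since $a_i\ge2$, some tube has a meridian $\nu\subset F_i$ not isotopic to $\alpha$. The curve $\nu$ is nonseparating and bounds a disk in $W$.

For every curve $\ell$ meeting $\nu$ once, the boundary of a regular neighborhood of $\ell\cup\nu$ also bounds a disk in $W$. This family of curves is invariant under the mapping class group of $F_i\setminus\nu$, so it fills that subsurface. Hence one of them meets $\alpha$ essentially, a contradiction.

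An infinite subgroup of the mapping class group that preserves no essential multicurve contains a pseudo-Anosov element [Iv]. ∎

We use the following form of Li's theorem [Li, Corollary 1.6]. Let $X$ and $Y$ be compact orientable irreducible 3-manifolds with incompressible boundary, neither an $I$-bundle. Glue them along a boundary component $F$. If the gluing map is composed with a sufficiently high power of a given pseudo-Anosov map, then
$$g(X\cup_FY)=g(X)+g(Y)-g(F).$$
Li's hypothesis is that the gluing has large distance in the curve complex. High powers achieve this by [MM].

Put
$$c=\sum_i\big(g(Y_i)-g_i\big)\ge0,\qquad\Lambda=w_1+(q-1)\gamma_1+qc.$$
Reglue $Y_0$, then $Y_1$, then $Y_2$ to $W$, using powers of the maps in Lemma 5.3. These maps extend over $W$, so the result is again $S^3$. Let $J'\subset S^3$ be the image of $J$.

We choose the three powers in turn. At each stage we require Li's formula for all $0\le s,b\le\Lambda$, where $X$ is $X(s,b)$ together with the pieces already attached. There are finitely many such manifolds $X$. They are irreducible and boundary-irreducible by Lemma 5.2. They are not $I$-bundles, since they have boundary components of different genera. The $Y_i$ are not $I$-bundles, since they are anannular. So we can arrange that
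$$g\big(E(J'\#sT)^{(b)}\big)=g(X(s,b))+c\qquad(0\le s,b\le\Lambda).\tag{7}$$
The exterior of $J'$ has incompressible boundary, so $J'$ is nontrivial.

Extend the positions of Lemma 5.1 over the three pieces $Y_0,Y_1,Y_2$ using minimal Heegaard splittings. This adds $c$ to $\gamma$. Thus, for each $i$,
$$J'\text{ has an }(a_i+1)\text{-flat position with }\gamma=\gamma_i+c.\tag{8}$$

**Lemma 5.4.** *Every position of $J'$ with $w\ge1$ satisfies $w+(q-1)\gamma\ge\Lambda$.*

*Proof.* Suppose not. Then $\gamma\le\Lambda$ and $w+1\le\Lambda$. Apply Proposition 3.1 with $s=\gamma$ trefoils. Since $k+\gamma=w+1$, the knot $J'\#\gamma T$ has a $(\gamma,w+1)$-decomposition.

By (6), (7) and Lemma 5.2, for some $i$ we have
$$\gamma+w+1\ \ge\ c+\max\{w_i+\gamma+1,\ \gamma_i+w+1\}.$$
Hence $w\ge w_i+c$ and $\gamma\ge\gamma_i+c$. Therefore
$$w+(q-1)\gamma\ge w_i+(q-1)\gamma_i+qc=\Lambda,$$
a contradiction. ∎

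### Proof of Theorem 4

Put
$$s=2u+3-p,\qquad K=J'\#sT,\qquad G=\gamma_1+c.$$
Then $s\le\Lambda$. Since $w_1+s=\gamma_1-p$, we also have $\Lambda+s=qG-p$.

*The tunnel number is $G-1$.* For $i=0,2$ we have $w_i+s+1=5u+4\ge\gamma_1$, because $u\ge2p$. So Lemma 5.2 gives $g(X(s,0))\ge\gamma_1$, whichever $i$ occurs. By (7), $g(E(K))\ge G$.

Conversely, $sT$ has a $(0,s+1)$-decomposition, and $s+1\le2u+3$. Adding trivial bridges gives a $(0,2u+3)$-decomposition. Apply Proposition 2.4 to the $(2u+2)$-flat position of $J'$ given by (8) with $i=1$. We obtain a $(G,0)$-decomposition of $K$. Hence $t(K)=G-1$.

*Upper bound for $\lambda(K)$.* The $qs$ trefoils in $qK$ together have a $(0,qs+1)$-decomposition. Add the $q$ copies of $J'$ one at a time by Proposition 2.4. Use the position with $i=1$ for $q-1$ of them, and the position with $i=0$ for the last. The bridge number drops by a total of
$$(q-1)(2u+3)+(u+3)=qs.$$
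The final genus is $(q-1)(\gamma_1+c)+(\gamma_0+c)=qG-p$. So $qK$ has a $(qG-p,1)$-decomposition. By (2), $\lambda(K)\le G-p/q$.

*Lower bound for $\lambda(K)$.* Apply (3) to the $n$ copies of $J'$ and the $ns$ trefoils in $nK$. Add up $w+(q-1)\gamma$ over the resulting positions. Each copy of $J'$ contributes at least $\Lambda$ by Lemma 5.4, and each trefoil contributes at least $1$. Hence
$$q\,t(nK)+q-1\ \ge\ n(\Lambda+s)=n(qG-p).$$
So $\lambda(K)\ge G-p/q$.

We conclude that
$$\mathrm{gr}(K)=\lambda(K)-t(K)=\Big(G-\frac pq\Big)-(G-1)=1-\frac pq.$$
Every rational number less than $1$ has this form with $p\ge1$ and $q\ge2$. ∎
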